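\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\uc}{\underline{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\GL}{\operatorname{GL}}
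\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

\title[Local cohomology with Schubert support by excision]{Local cohomology with Schubert support in Grassmannians: a proof by excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Perlman's formula for the composition factors and weight filtration of local cohomology supported in a Schubert variety of a Grassmannian. Earlier proofs determine the differentials of the Grothendieck--Cousin complex, using super duality or translation functors. We show that no differential has to be computed. Once a composition factor and a weight are fixed, the cells that can contribute fall into mutually separated pieces. Each piece is either a single cell, or contributes nothing because it has a symmetry that the composition factor lacks. We include a proof of the classical formula for a single cell, so the calculation of the sheaves rests only on general properties of mixed Hodge modules.
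\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
If $Z$ is a closed subvariety of a smooth complex variety $X$, then each local cohomology sheaf $\sH^q_Z(\cO_X)$ is a $\cD_X$-module of finite length, and it underlies a mixed Hodge module $\sH^q_Z(\cO_X^H)$ \cite{Sai90}. One would like to know which simple modules occur in it, and in which weights. For Schubert varieties in Grassmannians, Perlman \cite[Theorem 1.1]{Per24} answered this question in terms of the Dyck patterns of Raicu--Weyman \cite{RW}. His formula includes the case of generic determinantal varieties.

We know of two proofs. Both start from the known weight filtration for a single Schubert cell, lift Kempf's Grothendieck--Cousin complex \cite{Kem} to mixed Hodge modules, and regard its differentials as maps between dual parabolic Verma modules. They then determine which composition factors survive under these maps, and split the associated graded complex into Koszul complexes. The first proof \cite{Per24} follows Huang's work on syzygies \cite{Hua}, and obtains the maps from super duality and the submodule structure of Kac modules \cite{SZ}. The second \cite{Per26} obtains them from translation functors, and applies to all compact Hermitian symmetric spaces.

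Here we prove the formula for Grassmannians without the complex, the maps between Verma modules, or the Koszul complexes. We use the long exact sequence of local cohomology and the following statement, which summarizes Theorem~\ref{thm:cups} and its proof.

\begin{theoremA}
Let $Z'\subseteq Z$ be Schubert varieties in $X=\operatorname{Gr}(k,n)$, let $\cL$ be the intersection cohomology module of $Z'$, and let $p\in\ZZ$. The cells of $Z$ whose local cohomology contains $\cL$ in weight $p$ can be grouped into locally closed pieces such that:
\begin{enumerate}
\item no piece meets the closure of another;
\item each piece is a single cell, or is stable under a connected subgroup of $\GL_n(\mathbb C)$ that does not preserve $Z'$.
\end{enumerate}
The $\cL$-isotypic part of $\gr^W_p\sH^q_Z(\cO^H_X)$ is the direct sum of the corresponding parts for those pieces that are single cells.
\end{theoremA}

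The grouping is the one that indexes the Koszul complexes of Huang and Perlman. The vanishing that follows from (2) is a geometric form of the familiar $\tau$-invariant restriction on composition factors. Our contribution is the separation property (1), which allows this vanishing to replace the study of the differentials. The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:formal} records two formal properties of local cohomology.
\item Section~\ref{sec:grass} proves the formula. The main argument is in Section~\ref{sec:main}, and Section~\ref{sec:dyck} rewrites its outcome in terms of Dyck patterns.
\item Section~\ref{sec:cell} proves the classical formula for a single cell. A reader willing to quote it, as the earlier proofs do, may omit this section.
\end{itemize}

\subsection{Statement of the result}
Let $V_\bullet$ be a complete flag in $V=\mathbb C^n$, with stabilizer $B\subseteq\GL(V)$. Fix $0<k<n$, and put $X=\operatorname{Gr}(k,V)$ and $d=k(n-k)$. All partitions will have at most $k$ parts, each at most $n-k$. We regard a partition $\ua$ as the set of boxes $(i,j)$ with $1\le j\le a_i$, where $i$ increases to the South and $j$ to the East. The Schubert variety
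$$
Z_{\ua}=\{U\in X\mid \dim(U\cap V_{a_i+k+1-i})\ge k+1-i\ \text{ for } 1\le i\le k\}
$$
is the closure of a $B$-orbit $O_{\ua}\cong\mathbb C^{|\ua|}$, and is the union of the cells $O_{\ub}$ with $\ub\subseteq\ua$. Let $\cL(\ua)$ be its intersection cohomology $\cD_X$-module, and $IC^H_{Z_{\ua}}$ the corresponding pure Hodge module of weight $|\ua|$. Let $L(\ua)=\Gamma(X,\cL(\ua))$, an irreducible representation of $\mathfrak{sl}_n(\mathbb C)$.

A \defi{Dyck path} is a nonempty sequence of boxes, each directly North or East of the preceding one, on which $i+j$ attains its maximum at both ends. A \defi{head} of the path is a run of consecutive boxes going East that starts directly East of its last box. A \defi{tail} is a run going South that starts directly South of its first box. An \defi{augmented Dyck pattern} $\DD=(D_1,\dots,D_r;\BB)$ in $\ua$ consists of an unordered collection of Dyck paths and a set $\BB$ of \defi{bullets}. These are required to be pairwise disjoint subsets of $\ua$, and $\BB$ must be a union of heads and tails of the paths. Removing all paths and bullets from $\ua$ leaves a set $\ua^{\DD}$.

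The \defi{neighbors} of $(i,j)$ are the boxes $(i-1,j)$, $(i-1,j-1)$, $(i,j-1)$ of $\ZZ^2$. They may lie outside the positive quadrant. The pattern $\DD$ is \defi{admissible} if:
\begin{itemize}
\item[(A1)] $\ua^{\DD}$ is a partition;
\item[(A2)] whenever a box of $D_l$ has a neighbor in another path $D_m$, all neighbors of boxes of $D_l$ lie in $D_l\cup D_m$;
\item[(A3)] no bullet is a neighbor of a box of a path.
\end{itemize}
Let $\cA(\ua;q)$ be the set of admissible patterns in $\ua$ that have $q+|\ua|-d$ bullets and whose paths all have at least three boxes. Let $\cA_p(\ua;q)$ consist of those with $p-q-d$ paths.

\begin{theorem}[Perlman]\label{thm:main}
For all $q\ge0$ and $p\in\ZZ$ there is an isomorphism of Hodge modules
$$
\gr^W_p\sH^q_{Z_{\ua}}(\cO_X^H)\cong\bigoplus_{\DD\in\cA_p(\ua;q)}IC^H_{Z_{\ua^{\DD}}}\left(\frac{|\ua^{\DD}|-p}{2}\right).
$$
In the Grothendieck groups of $\cD_X$-modules and of $\mathfrak{sl}_n(\mathbb C)$-modules, respectively,
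$$
\big[\sH^q_{Z_{\ua}}(\cO_X)\big]=\sum_{\DD\in\cA(\ua;q)}\big[\cL(\ua^{\DD})\big],\qquad
\big[H^q_{Z_{\ua}}(X,\cO_X)\big]=\sum_{\DD\in\cA(\ua;q)}\big[L(\ua^{\DD})\big].
$$
\end{theorem}

\section{Local cohomology along a union of Schubert cells}\label{sec:formal}

\subsection{Background on mixed Hodge modules}\label{sec:background}
We use the following standard facts, for which see \cite{Sai90} and \cite[Sections 8.3 and 11.6]{HTT}.

The functor $\gr^W_p$ is exact, and a pure Hodge module decomposes functorially according to strict support. A $B$-equivariant coherent $\cD_X$-module has finite length, with composition factors among the $\cL(\uc)$. Since a rational Hodge structure of rank one is of Tate type, a pure Hodge module of weight $p$ with underlying module $\cL(\uc)$ is $IC^H_{Z_{\uc}}((|\uc|-p)/2)$.

For a locally closed union of cells $i\colon S\hookrightarrow X$, write $\sH^q_S=\sH^q_S(\cO^H_X)=\cH^q(i_*i^!\cO^H_X)$. If $S'$ is closed in $S$, the triangle \cite[(4.4.1)]{Sai90} on $S$ gives an exact sequence
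\begin{equation}\label{eq:les}
\cdots\longrightarrow\sH^q_{S'}\longrightarrow\sH^q_S\longrightarrow\sH^q_{S\setminus S'}\longrightarrow\sH^{q+1}_{S'}\longrightarrow\cdots.
\end{equation}
If $S'$ is also open, then $\sH^q_S=\sH^q_{S'}\oplus\sH^q_{S\setminus S'}$.

If $S$ is smooth of codimension $e$, then $i_*i^!\cO^H_X=\nabla_S(-e)[-e]$, where $\nabla_S=i_*\cO^H_S$. The inclusion of a cell is affine, so $\nabla_{\ub}:=\nabla_{O_{\ub}}$ is a single mixed Hodge module. Its lowest weight piece is $W_{|\ub|}\nabla_{\ub}=IC^H_{Z_{\ub}}$, and the quotient by this piece is supported on $Z_{\ub}\setminus O_{\ub}$.

\subsection{Excision and symmetry}
Fix a partition $\uc$ and an integer $p$, and define
$$
E^q(S)=\text{the summand of $\gr^W_p\sH^q_S$ with strict support $Z_{\uc}$}.
$$
This is obtained from $\sH^q_S$ by an exact functor, so \eqref{eq:les} also holds for $E^\bullet$.

\begin{lemma}\label{lem:formal}
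Let $S'\subseteq S$ be locally closed unions of cells.
\begin{enumerate}
\item If $E^\bullet(O)=0$ for every cell $O\subseteq S\setminus S'$, then $E^\bullet(S)\cong E^\bullet(S')$.
\item If a connected algebraic subgroup $H\subseteq\GL(V)$ preserves $S$ but not $Z_{\uc}$, then $E^\bullet(S)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $S'$ is empty, remove closed cells from $S$ one at a time and use \eqref{eq:les}. In general, let $S''$ be the closure of $S'$ in $S$. By the first case $E^\bullet$ vanishes on $S\setminus S''$ and on $S''\setminus S'$, so \eqref{eq:les} gives $E^\bullet(S)\cong E^\bullet(S'')\cong E^\bullet(S')$.

(2) The $\cD_X$-module $\sH^q_S(\cO_X)$ is isomorphic to its translate by any element of $H$. Hence $H$ permutes the finitely many supports of its composition factors. Being connected, $H$ preserves each of them, so none is $Z_{\uc}$.
\end{proof}

\begin{remark}
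We will not need the Hodge-theoretic Cousin complex of \cite[Theorem A]{Per24}, but it also comes from \eqref{eq:les}, on any flag variety $G/P$. For a Schubert variety $Z$, let $Z^j$ be the union of its cells of codimension at least $j$ in $G/P$. The Cousin complex with support in $Z$ has terms $C^j=\sH^j_{Z^j\setminus Z^{j+1}}$ and differentials $C^j\to\sH^{j+1}_{Z^{j+1}}\to C^{j+1}$, so it is a complex of mixed Hodge modules. As $Z^j\setminus Z^{j+1}$ has local cohomology only in degree $j$, the spectral sequence of the filtration has a single row, and $\cH^q(C^\bullet)\cong\sH^q_Z$. The functors $\gr^F_p$ and $\gr^W_p$ are exact on mixed Hodge modules, so they commute with $\cH^q$.
\end{remark}

\section{The calculation on the Grassmannian}\label{sec:grass}

\subsection{Words, cups, and single cells}
The \defi{word} of a partition $\ub$ has $n$ letters, with $\dn$ in the positions $b_i+k+1-i$ and $\up$ elsewhere. The cell $O_{\ub}$ consists of those $U$ for which $\dim(U\cap V_x)$ jumps exactly at the positions $x$ of the letters $\dn$. The \defi{height function} $h_{\ub}$ on $\{0,\dots,n\}$ starts at $h_{\ub}(0)=k$, and its $x$-th step is $+1$ or $-1$ according as the $x$-th letter is $\up$ or $\dn$. Place the box $(i,j)$ at the point $(x,y)=(k+j-i,\,i+j)$. Then $\uc\subseteq\ub$ if and only if $h_{\uc}\le h_{\ub}$, and in that case $\ub/\uc$ consists of the boxes with $h_{\uc}(x)<y\le h_{\ub}(x)$.

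For $0<x<n$, let $P_x\subseteq\GL(V)$ be the stabilizer of all the $V_y$ with $y\ne x$. It is connected, and
\begin{equation}\label{eq:orbit}
P_x\cdot O_{\ub}=O_{\ub}\cup O_{\ub'},
\end{equation}
where $\ub'$ is obtained from $\ub$ by exchanging the letters in positions $x$ and $x+1$.

In the word of $\uc$, read $\dn$ as an opening bracket and $\up$ as a closing bracket. A matched pair of positions $(s,t)$ is a \defi{cup} of $\uc$, in the terminology of \cite{BS}. Equivalently, $s<t$ and
\begin{equation}\label{eq:cup}
h_{\uc}(s-1)=h_{\uc}(t)>h_{\uc}(x)\qquad\text{for } s\le x<t.
\end{equation}
Two cups are disjoint or nested. A cup is \defi{short} if $t=s+1$, and \defi{long} otherwise. For a set $J$ of cups, let $\uc[J]$ be the partition obtained by exchanging the two letters of each cup in $J$. It determines $J$, and
\begin{equation}\label{eq:height}
h_{\uc[J]}(x)=h_{\uc}(x)+2\cdot\#\{(s,t)\in J\mid s\le x<t\}.
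\end{equation}
Thus the cup $(s,t)$ adds $t-s$ boxes. For any cup $\gamma$ of $\uc$, let $\nu_J(\gamma)$ be the number of cups in $J$ that strictly enclose $\gamma$.

The next result is the classical formula for the inverse Kazhdan--Lusztig polynomials of the Grassmannian; see \cite{LS,CIS,Bre,SZJ}, and \cite{KT} for the interpretation by weights. We prove it in Section~\ref{sec:cell}.

\begin{prop}\label{prop:cell}
The multiplicity of $\cL(\uc)$ in $\gr^W_{|\ub|+r}\nabla_{\ub}$ is one if $\ub=\uc[J]$ for a set $J$ of $r$ cups of $\uc$, and is zero otherwise.
\end{prop}

After the shift and twist by the codimension $d-|\ub|$, this reads
\begin{equation}\label{eq:cell}
E^q(O_{\ub})\cong
\begin{cases}
IC^H_{Z_{\uc}}\big(\frac{|\uc|-p}{2}\big)&\text{if $\ub=\uc[J]$, $\;q=d-|\ub|$, and $|\ub|-|J|=2d-p$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{From cells to Schubert varieties}\label{sec:main}
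The following lemma is the separation property.

\begin{lemma}\label{lem:separate}
If $\uc[J]\subseteq\uc[J']$ and $|\uc[J]|-|J|=|\uc[J']|-|J'|$, then $J$ and $J'$ contain the same long cups.
\end{lemma}

\begin{proof}
Evaluating \eqref{eq:height} at the right end of a cup $\gamma$ gives $\nu_J(\gamma)\le\nu_{J'}(\gamma)$. A cup $(s,t)$ adds $t-s$ boxes and strictly encloses $(t-s-1)/2$ cups, so
$$
|\uc[J]|-|J|=|\uc|+2\sum_\gamma\nu_J(\gamma),
$$
where $\gamma$ runs over all cups of $\uc$. Therefore $\nu_J=\nu_{J'}$. Now let $\delta$ be a long cup, and let $\gamma$ be an outermost cup strictly inside it. Then $\delta\in J$ if and only if $\nu_J(\gamma)>\nu_J(\delta)$, and likewise for $J'$.
\end{proof}

Call a set $T$ of long cups of $\uc$ \defi{tight} in $\ua$ if $\uc[T]\subseteq\ua$, while $\uc[T\cup\{\gamma\}]\not\subseteq\ua$ for every short cup $\gamma$.

\begin{theorem}\label{thm:cups}
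For all $\uc$, $p$ and $q$, we have $\displaystyle E^q(Z_{\ua})\cong\bigoplus_{T\textnormal{ tight in }\ua}E^q(O_{\uc[T]})$.
\end{theorem}

\begin{proof}
Let $\mathcal T$ be the collection of sets $T$ of long cups with $\uc[T]\subseteq\ua$ and $|\uc[T]|-|T|=2d-p$. By \eqref{eq:cell}, only members of $\mathcal T$ contribute to the right side. For $T\in\mathcal T$, put
$$
S_T=Z_{\ua}\cap\bigcup_I O_{\uc[T\cup I]},
$$
where $I$ runs over the sets of short cups. Each short cup adds one box, independently of the others. So the partitions $\uc[T\cup I]$ form an interval under inclusion, and $S_T$ is locally closed. For the same reason, $|\uc[J]|-|J|$ depends only on the long cups in $J$. By \eqref{eq:cell}, the sets $S_T$ thus consist of exactly the cells of $Z_{\ua}$ on which $E^\bullet$ is nonzero.

By Lemma~\ref{lem:separate}, no $S_T$ meets the closure of another. Their union is therefore locally closed, and each $S_T$ is open and closed in it. Lemma~\ref{lem:formal}(1) gives
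$$
E^q(Z_{\ua})\cong\bigoplus_{T\in\mathcal T}E^q(S_T).
$$

If $T$ is tight, then $S_T=O_{\uc[T]}$. Otherwise there is a short cup $\gamma=(x,x+1)$ such that the box it adds to $\uc[T]$ lies in $\ua$. Adding $\gamma$ to $I$, or removing it, then does not affect whether $\uc[T\cup I]\subseteq\ua$. By \eqref{eq:orbit}, the group $P_x$ preserves $S_T$. It does not preserve $Z_{\uc}$, since $\uc[\{\gamma\}]\not\subseteq\uc$. Hence $E^q(S_T)=0$ by Lemma~\ref{lem:formal}(2).
\end{proof}

\begin{example}
Take $X=\operatorname{Gr}(4,9)$, $\ua=(5,4,2,2)$ and $\uc=\emptyset$. The word of $\uc$ is $\dn\dn\dn\dn\up\up\up\up\up$. It has the short cup $(4,5)$ and three long cups, which add $3$, $5$ and $7$ boxes. If $|T|\le1$, then $S_T$ is a $P_4$-orbit made of two cells, and contributes nothing. If $|T|=3$, then $\uc[T]\not\subseteq\ua$. The three sets with $|T|=2$ are tight, with $|\uc[T]|=12,10,8$. So $\cL(\emptyset)$ occurs in degrees $8,10,12$, with weights $30,32,34$, in agreement with \cite[Example 1.2]{Per24}.\hfill$\diamond$
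\end{example}

\subsection{From cups to Dyck patterns}\label{sec:dyck}
It remains to match the two indexing sets. Versions of the next two lemmas appear in \cite{Bre,SZJ} and in \cite[Section 4.3]{Per24}, respectively.

In the coordinates $(x,y)$, the North, Northwest and West neighbors of a box are $(x+1,y-1)$, $(x,y-2)$ and $(x-1,y-1)$. A Dyck path is the graph of a function $g$ on an interval $[s,t-1]$, with steps $\pm1$, that is maximal at both ends. Extend $g$ by $g(s-1)=g(t)=g(s)+1$. The neighbors of boxes of the path that are not themselves on the path form the graph of $g-2$ on $[s-1,t]$. Call this the \defi{shadow} of the path. Condition (A2) says that a shadow meeting another path is contained in that path.

\begin{lemma}\label{lem:tiling}
The shape $\ub/\uc$ has a tiling by Dyck paths satisfying \textnormal{(A2)} if and only if $\ub=\uc[J]$ for some $J$. The tiling is then unique. Its paths are
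$$
D_\gamma=\text{the graph of $h_{\uc}+2\nu_J(\gamma)+2$ on $[s,t-1]$},\qquad\gamma=(s,t)\in J.
$$
\end{lemma}

\begin{proof}
The $D_\gamma$ are Dyck paths by \eqref{eq:cup}. They tile $\uc[J]/\uc$, because the cups counted in \eqref{eq:height} are nested. If $\nu_J(\gamma)=0$, the shadow of $D_\gamma$ lies on the graph of $h_{\uc}$ and meets no path. Otherwise it lies in $D_\delta$, where $\delta$ is the smallest cup of $J$ strictly enclosing $\gamma$. So (A2) holds.

Conversely, take a tiling satisfying (A2), and let $g$ describe one of its paths. We have $h_{\uc}\le g-2\le h_{\ub}-2$ on $[s,t-1]$, and hence $h_{\uc}\le g-2\le h_{\ub}$ on $[s-1,t]$. So the shadow either lies on the graph of $h_{\uc}$, or meets $\ub/\uc$ and is contained in a longer path. By descending induction on length, $g-h_{\uc}$ is constant on $[s-1,t]$. Thus $(s,t)$ is a cup, by \eqref{eq:cup}.

List the paths over a given $x$ in order of increasing height. Each contains the shadow of the next, so their cups are strictly decreasing. It follows that distinct paths have distinct cups. If $J$ is the set of these cups, it also follows that the path with cup $\gamma$ is $D_\gamma$, and so $\ub=\uc[J]$.
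\end{proof}

\begin{lemma}\label{lem:bullets}
The map $T\mapsto\big((D_\gamma)_{\gamma\in T};\ \ua/\uc[T]\big)$ is a bijection from the sets that are tight in $\ua$ to the admissible patterns $\DD$ with $\ua^{\DD}=\uc$ whose paths all have at least three boxes.
\end{lemma}

\begin{proof}
Divide $\ua/\uc$ into Dyck paths with at least three boxes and a remainder $\BB$. Condition (A3) says that $\ub=\ua\setminus\BB$ is a partition. By Lemma~\ref{lem:tiling}, (A2) then says that $\ub=\uc[T]$ for a set $T$ of long cups, and that the paths are the $D_\gamma$. We must show that $\BB=\ua/\ub$ is a union of heads and tails if and only if $T$ is tight.

From a box $z\in\BB$, walk West until first meeting the graph of $h_{\ub}$, say over $s-1$. Also walk North from $z$ until first meeting it, say over $t$. Then $\ub$ has $\dn$ in position $s$ and $\up$ in position $t$. The boxes passed on the way lie in $\BB$, and there is one over each of $s,\dots,t-1$.

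By \eqref{eq:height}, both end boxes of every $D_\gamma$ lie on the graph of $h_{\ub}$. So $z$ lies in a head contained in $\BB$ exactly when $s$ is the right end of a cup of $T$. It lies in a tail contained in $\BB$ exactly when $t$ is the left end of a cup of $T$. Hence $z$ lies in neither if and only if $\uc$ also has $\dn$ in position $s$ and $\up$ in position $t$.

If this happens, $\uc$ has a short cup $\gamma=(x,x+1)$ with $s\le x<t$. As $\BB$ has a box over $x$, we get $\uc[T\cup\{\gamma\}]\subseteq\ua$, and $T$ is not tight. Conversely, suppose that a short cup $\gamma$ adds a box $z\in\ua$ to $\ub$. For this box $(s,t)=\gamma$, so $z$ lies in no head or tail contained in $\BB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:cups} and \eqref{eq:cell}, $E^q(Z_{\ua})$ is a direct sum of copies of $IC^H_{Z_{\uc}}((|\uc|-p)/2)$, one for each tight $T$ with $|\uc[T]|=d-q$ and $|T|=p-q-d$. The pattern attached to $T$ has $|T|$ paths and $|\ua|-|\uc[T]|$ bullets. By Lemma~\ref{lem:bullets}, these $T$ therefore correspond to the $\DD\in\cA_p(\ua;q)$ with $\ua^{\DD}=\uc$. Summing over $\uc$ gives the first formula, and summing over $p$ gives the second.

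Finally, quasi-coherent $\cD_X$-modules have no higher cohomology, by the Beilinson--Bernstein theorem (\cite{BB}; see also \cite{HP} for partial flag varieties). So $\Gamma(X,-)$ is exact on them, and $H^q_{Z_{\ua}}(X,\cO_X)=\Gamma(X,\sH^q_{Z_{\ua}}(\cO_X))$. This gives the third formula.
\end{proof}

\section{The formula for a single cell}\label{sec:cell}

We prove Proposition~\ref{prop:cell} by standard methods: the geometric Hecke operators (see \cite{Spr}) and the Temperley--Lieb calculus of cups (see \cite{FKK}). Besides Section~\ref{sec:formal}, we use two properties of a proper map $\pi$ \cite{Sai90}. The functor $\pi_*$ commutes with duality, and $\cH^q\pi_*$ takes pure modules of weight $p$ to pure modules of weight $p+q$.

Let $K$ be the free $\ZZ[v^{\pm1}]$-module on the classes $[\cL(\uc)]$. The \defi{bar involution} fixes these classes and inverts $v$. For a complex $M$ of mixed Hodge modules with $B$-equivariant cohomology, put $\ch M=\sum_{p,q}(-1)^qv^p[\gr^W_p\cH^qM]\in K$. This is additive in triangles. Write $N_S=v^{-\dim S}\ch\nabla_S$ and $N_{\ub}=N_{O_{\ub}}$. By Section~\ref{sec:background},
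\begin{equation}\label{eq:triangular}
N_{\ub}\in[\cL(\ub)]+\sum_{\uc\subsetneq\ub}v\ZZ[v]\cdot[\cL(\uc)].
\end{equation}
So the $N_{\ub}$ form a basis of $K$. We denote $N_{\ub}$ by the word of $\ub$, displaying only the letters that matter. If $S$ is a $P_x$-orbit made of two cells, the smaller is a smooth divisor in $S$, and \eqref{eq:les} gives
\begin{equation}\label{eq:twocells}
N_S=\up\dn-v\,\dn\up\qquad\text{(in positions $x,x+1$).}
\end{equation}
Put $\omega=\up\dn+v^{-1}\dn\up$, and let $\varepsilon(\dn\up)=1$, $\varepsilon(\up\dn)=v$, $\varepsilon(\dn\dn)=\varepsilon(\up\up)=0$.

\begin{lemma}\label{lem:hecke}
The linear operator $e_x$ on $K$ that replaces the letters $\alpha\beta$ in positions $x,x+1$ by $\varepsilon(\alpha\beta)\,\omega$ commutes with the bar involution.
\end{lemma}

\begin{proof}
Let $\PP^1=P_x/B$, and let $\pi\colon\PP^1\times X\to X$ be the projection. Stratify $\PP^1\times X$ by the sets $\widetilde O_{\ub}=\{(gB,gU)\mid g\in P_x,\ U\in O_{\ub}\}$, and define $\widetilde\nabla_{\ub}$ and $\widetilde\cL(\ub)$ from these strata as before. The strata are simply connected, and locally over $\PP^1$ the stratification is isomorphic to a product. So $\gr^W_{p+1}\widetilde\nabla_{\ub}$ is a sum of modules $\widetilde\cL(\uc)$, with the same multiplicities as the $\cL(\uc)$ have in $\gr^W_p\nabla_{\ub}$. Define a linear operator $\theta$ by
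$$
\theta[\cL(\uc)]=\sum_q(-v)^q\big[\cH^q\pi_*\widetilde\cL(\uc)\big].
$$
The modules $\cL(\uc)$ and $\widetilde\cL(\uc)$ are self-dual, so $\theta$ commutes with the bar involution. By purity, $\theta N_{\ub}=v^{-|\ub|-1}\ch\pi_*\widetilde\nabla_{\ub}$.

The map $\widetilde O_{\ub}\to S=P_x\cdot O_{\ub}$ is a trivial $\PP^1$-bundle, an isomorphism, or an $\mathbb A^1$-bundle, according as the letters $x,x+1$ of $\ub$ are equal, $\dn\up$, or $\up\dn$. In these three cases $\pi_*\widetilde\nabla_{\ub}$ is
$$
\nabla_S[1]\oplus\nabla_S(-1)[-1],\qquad\nabla_S,\qquad\nabla_S[1],
$$
and so $\theta N_{\ub}$ is $-(v+v^{-1})N_{\ub}$, $N_S$, $-v^{-1}N_S$, respectively. By \eqref{eq:twocells}, $e_x=\theta+v+v^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
Let $m_{\uc}\colon K\to\ZZ[v^{\pm1}]$ be the coefficient of $[\cL(\uc)]$. Let $f_{\uc}$ be the linear form with $f_{\uc}(N_{\uc[J]})=v^{|J|}$ that vanishes on the other $N_{\ub}$. We prove $m_{\uc}=f_{\uc}$ by descending induction on $|\uc|$.

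Suppose first that the word of $\uc$ contains neither $\dn\up\up$ nor $\dn\dn\up$ as consecutive letters. It then has the form $\up^i(\dn\up)^l\dn^j$. Both forms vanish on $N_{\ub}$ unless $\ub\supseteq\uc$, which forces $\ub$ to begin with $\up^i$ and end with $\dn^j$. For each cup $(x,x+1)$, Lemma~\ref{lem:formal}(2) gives $m_{\uc}(N_S)=0$ for all $P_x$-orbits $S$. So $m_{\uc}$ vanishes on words with equal letters at a cup. By \eqref{eq:twocells}, changing $\dn\up$ to $\up\dn$ at a cup multiplies its value by $v$. Since $m_{\uc}(N_{\uc})=1$, we get $m_{\uc}=f_{\uc}$.

Otherwise, let $x,x+1$ be the positions of $\dn\up$ in an occurrence of $\dn\up\up$ or $\dn\dn\up$. Exchange these two letters to obtain a larger partition $\uc'$. This slides the short cup past the third letter, and deleting the short cup from $\uc$ or from $\uc'$ leaves the same word $w$. Each of $f_{\uc}$ and $f_{\uc'}$ is computed by applying $\varepsilon$ at its short cup and $f_w$ to the remaining letters. For any letter $\zeta$ we have
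$$
\varepsilon(\dn\zeta)\,\up+v^{-1}\varepsilon(\up\zeta)\,\dn\;=\;\zeta\;=\;\varepsilon(\zeta\up)\,\dn+v^{-1}\varepsilon(\zeta\dn)\,\up.
$$
That is, applying $\varepsilon$ to the last two letters of $\omega\zeta$, or to the first two of $\zeta\omega$, returns $\zeta$. Hence $f_{\uc}=f_{\uc'}\circ e_x$.

By induction $f_{\uc'}=m_{\uc'}$, so Lemma~\ref{lem:hecke} shows that each $f_{\uc}[\cL(\ub)]$ is invariant under $v\mapsto v^{-1}$. Inverting \eqref{eq:triangular} shows that it lies in $\delta_{\ub,\uc}+v\ZZ[v]$. It therefore equals $\delta_{\ub,\uc}$, and $f_{\uc}=m_{\uc}$.
\end{proof}

\end{document}
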